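\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\drt}{\delta_{\mathrm{rt}}}

\begin{document}

\title{\bf Irreducible metric maps and relative Weil--Petersson volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Budd showed that in genus $0$ and $1$ the volume of $2\pi$-irreducible metric maps with face circumferences $\alpha_i$ equals, up to a power of two, the Weil--Petersson volume of hyperbolic surfaces with boundary lengths $\sqrt{\alpha_i^2-4\pi^2}$, and that this fails in higher genus. We prove an identity that holds in every genus, in which the pull-back of the Weil--Petersson class of closed surfaces is subtracted from the usual one. It follows from an intersection formula, valid for both metric maps and hyperbolic surfaces, in which the minimal length of a contractible curve may depend on the faces it encloses. In genus $0$ and $1$ this turns the identity of volumes into an identity of joint laws of shortest lengths. In genus $0$ we construct an explicit measure-preserving bijection between the two spaces, for all boundary lengths except equal positive ones. For surfaces with cusps we show in every positive genus that ideal polyhedra realize the identity at the level of symplectic forms.
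\end{abstract}

\section{Introduction}

Why should graphs without short cycles know the volume of a moduli space of hyperbolic surfaces? In \cite{Budd} Budd computed the volume $V^{(\beta)}_{g,n}(\alpha)$ of genus-$g$ metric maps with $n$ faces of circumferences $\alpha_1,\ldots,\alpha_n$ and no contractible cycle shorter than $\beta$. Comparing with Mirzakhani's Weil--Petersson volumes, he found that for $g=0,1$
\begin{equation}\label{eq:budd}
V^{(2\pi)}_{g,n}(\alpha)=2^{2-2g-n}\,V^{\WP}_{g,n}(L),\qquad \alpha_i^2=L_i^2+4\pi^2 .
\end{equation}
The proof goes through the enumeration of discrete maps \cite{BuddPoly} and shows that both sides obey the same string and dilaton equations. For $g\geq2$ the identity is false, and \cite{Budd} gives separate generating functions for its two sides.

That paper asks for a bijective interpretation of \eqref{eq:budd}, and for the relation between the two measures under the correspondence given by ideal polyhedra in positive genus. To our knowledge a measure-preserving bijection was available only for spheres with cusps, by results of Rivin \cite{Rivin1,Rivin2} and Charbonnier, David \& Eynard \cite{CDE}. More recently hyperbolic spheres with boundaries have been encoded by decorated trees \cite{BMZ,Zon}, but these trees have not been related to irreducible metric maps.

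Here we extend \eqref{eq:budd} to all genera, refine it to a family of length constraints, and address both questions. We begin with the definitions.

\subsection{Definition of the volumes}

Throughout, $n\geq1$ and $2g-2+n>0$. A \emph{metric map} is a graph cellularly embedded in a closed oriented genus-$g$ surface, with $n$ labeled faces, vertices of degree at least three, and edge lengths $\theta_e>0$. Let $\M^{\K}_{g,n}(\alpha)$ be the space of metric maps with face circumferences $\alpha_i>0$. On the cell of a cubic map, Kontsevich's form \cite{Kon} is $\omega_\K=Q(\theta)$, where
\begin{equation}\label{eq:Q}
Q(y)=\frac12\sum_{i=1}^n\sum_{j<k}\rmd y_{i,j}\wedge\rmd y_{i,k}
\end{equation}
and $y_{i,1},y_{i,2},\ldots$ are the values of $y$ on the successive edges around face $i$. The direction of traversal only affects the sign, and is fixed in Section~\ref{sec:poly}. The associated volume measure $\mu_\K$ satisfies
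\begin{equation}\label{eq:leb}
\mu_\K\,\rmd\alpha_1\cdots\rmd\alpha_n=2^{2g-2+n}\prod_e\rmd\theta_e .
\end{equation}
Likewise $\M^\WP_{g,n}(L)$ is the moduli space of hyperbolic surfaces with geodesic boundaries of lengths $L_i\geq0$, with Weil--Petersson form $\omega_\WP$, measure $\mu_\WP$ and total volume $V^\WP_{g,n}(L)$. All volumes are orbifold volumes.

For $\beta\leq\min_i\alpha_i$, let $\mathcal R^{(\beta)}_{g,n}(\alpha)\subset\M^\K_{g,n}(\alpha)$ consist of the maps whose universal cover has no simple cycle shorter than $\beta$. Up to a null set these are the \emph{essentially $\beta$-irreducible} maps of \cite{Budd}, and by \eqref{eq:leb}
\[
V^{(\beta)}_{g,n}(\alpha)=2^{2-2g-n}\,\mu_\K\big(\mathcal R^{(\beta)}_{g,n}(\alpha)\big).
\]

Both kinds of objects live on a surface with $n$ \emph{holes}, namely the face centres or the boundaries. Both assign a length $\ell(\gamma)$ to a homotopy class of closed curves: that of the shortest path on the graph, or of the geodesic. Let $\mathcal I$ be the collection of sets $I\subset\{1,\ldots,n\}$ with $|I|\geq2$. If $g=0$ we also require $n\notin I$ and $|I|\leq n-2$. A \emph{disc curve} is an isotopy class of simple closed curves $\gamma$ bounding a disc whose set of holes $I(\gamma)$ belongs to $\mathcal I$. In genus $0$ every essential non-peripheral simple closed curve is a disc curve.

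A family of thresholds $(\beta_I)_{I\in\mathcal I}$ is \emph{admissible} for the boundary lengths $\alpha$ if
\[
0\leq\beta_I\leq\beta_J\ \text{ for }J\subset I,\qquad \beta_I\leq\alpha_i\ \text{ for }i\in I .
\]
Constant thresholds $\beta\leq\min_i\alpha_i$ are an example.

\subsection{Main results}

Let $\psi_i$ and $\kappa_1$ be the usual classes on $\Mbar_{g,n}$. Let $\delta_I$ be the divisor of curves with a genus-$0$ tail carrying exactly the points in $I$, and put $\drt=\sum_{I\in\mathcal I}\delta_I$.

\begin{theorem}\label{thm:main}
Let $(\beta_I)$ be admissible for $\alpha$ and $(b_I)$ admissible for $L$. Then, with $\gamma$ ranging over all disc curves,
\begin{align}
\mu_\K\big\{\ell(\gamma)\geq\beta_{I(\gamma)}\text{ for all }\gamma\big\}
&=\int_{\Mbar_{g,n}}\exp\Big(\frac12\sum_i\alpha_i^2\psi_i-\frac12\sum_I\beta_I^2\delta_I\Big),\label{eq:mainK}\\
\mu_\WP\big\{\ell(\gamma)\geq b_{I(\gamma)}\text{ for all }\gamma\big\}
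&=\int_{\Mbar_{g,n}}\exp\Big(2\pi^2\kappa_1+\frac12\sum_iL_i^2\psi_i-\frac12\sum_Ib_I^2\delta_I\Big).\label{eq:mainWP}
\end{align}
In particular, for $\beta\leq\min_i\alpha_i$,
\begin{equation}\label{eq:const}
V^{(\beta)}_{g,n}(\alpha)=2^{2-2g-n}\int_{\Mbar_{g,n}}\exp\Big(\frac12\sum_i\alpha_i^2\psi_i-\frac12\beta^2\drt\Big).
\end{equation}
\end{theorem}

The generating functions of \cite{Budd} already determine the values of \eqref{eq:const}. What is new in that case is the closed form and its proof, which uses no discrete enumeration and makes the polynomiality evident. Some upper bound on the thresholds is necessary: for $(g,n)=(0,4)$ the integral in \eqref{eq:const} is $\frac12(\sum_i\alpha_i^2-3\beta^2)$.

The proof, in Section~\ref{sec:cut}, is an inclusion--exclusion over short curves. This is a known method when the collar lemma forces short curves to be disjoint \cite{ABO,LW,FV}. Our thresholds can be arbitrarily large and short curves do cross. The main point is that the crossing curves cancel.

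For $g\geq2$ let $\bar\kappa_1$ be the pull-back of $\kappa_1$ under the forgetful map $\Mbar_{g,n}\to\Mbar_g$. For $g\leq1$ set $\bar\kappa_1=0$. From now on $\alpha_i^2=L_i^2+4\pi^2$.

\begin{corollary}\label{cor:rel}
For every genus and all $L_i\geq0$,
\begin{equation}\label{eq:rel}
V^{(2\pi)}_{g,n}(\alpha)=2^{2-2g-n}\int_{\Mbar_{g,n}}\exp\Big(2\pi^2(\kappa_1-\bar\kappa_1)+\frac12\sum_iL_i^2\psi_i\Big).
\end{equation}
For $g\leq1$ this is \eqref{eq:budd}. For $g\geq2$ the identity \eqref{eq:budd} fails for every $n$ and $L$, always in the same direction:
\[
V^\WP_{g,n}(L)-2^{2g-2+n}V^{(2\pi)}_{g,n}(\alpha)\ \geq\ (2\pi^2)^n\,\frac{(2g-3+n)!}{(2g-3)!}\,V^\WP_{g,0}>0 .
\]
\end{corollary}

Varying the thresholds gives more than total volumes. For $I\in\mathcal I$ let $\sigma_I$ be the least length of a simple closed curve, possibly peripheral, that bounds a disc whose holes form a non-empty subset of $I$.

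\begin{corollary}\label{cor:law}
For $g\leq1$, the joint law of $(\sigma_I^2)_{I\in\mathcal I}$ under $\mu_\K$ on $\mathcal R^{(2\pi)}_{g,n}(\alpha)$ equals the joint law of $(\sigma_I^2+4\pi^2)_{I\in\mathcal I}$ under $\mu_\WP$ on $\M^\WP_{g,n}(L)$.
\end{corollary}

\subsection{Bijective interpretations}\label{sec:bij}

\noindent\textbf{Genus $0$.} We answer the question of \cite{Budd} for spheres with geodesic boundaries.

\begin{theorem}\label{thm:bij}
Let $n\geq4$ and $L\in[0,\infty)^n$, excluding only the case $L_1=\cdots=L_n>0$. The construction of Section~\ref{sec:trees} is a bijection between subsets of full measure of $\M^\WP_{0,n}(L)$ and $\mathcal R^{(2\pi)}_{0,n}(\alpha)$, and it sends $\mu_\WP$ to $\mu_\K$.
\end{theorem}

A surface is first encoded by trees as in \cite{BMZ,Zon}. At each boundary two simplices of size $L_i/2$ are then rescaled to sizes $(\alpha_i-2\pi)/2$ and $(\alpha_i+2\pi)/2$. This preserves volume precisely because $L_i^2=\alpha_i^2-4\pi^2$. Finally the trees are closed into a metric map. The closure is a continuous version of the bijections of Bernardi \& Fusy \cite{BF} for maps of prescribed girth; see also \cite{BGM}. We prove injectivity directly and deduce surjectivity from Corollary~\ref{cor:rel}.

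\medskip
\noindent\textbf{Positive genus.} Let $Y$ be a closed surface of genus $g\geq1$ with $n$ labeled points, carrying a hyperbolic metric or, if $g=1$, a flat metric up to scale. Regard its universal cover as a disc or plane in $\partial\mathbb H^3$ and take the convex hull of the lifted points. The part of its boundary facing the cover descends to a surface $\Phi(Y)\in\M^\WP_{g,n}(0)$, whose bending lines form the Delaunay decomposition of $Y$. The dual graph, with the exterior dihedral angles as edge lengths, is a metric map $\Theta(Y)$.

It is known that $\Theta$ is a bijection onto the essentially $2\pi$-irreducible maps with all faces of circumference $2\pi$ \cite[Theorem~4]{BS}, and that $\Phi$ is a bijection onto $\M^\WP_{g,n}(0)$ \cite{Sch,Fil}. For $g\geq2$ let $p(Y)\in\M_g$ be obtained by forgetting the points.

\begin{theorem}\label{thm:poly}
Wherever the Delaunay decomposition is a triangulation,
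\[
\Theta^*\omega_\K=\Phi^*\omega_\WP-p^*\omega_\WP ,
\]
where the last term is absent for $g=1$. In particular, in genus $1$ the bijection $\Phi\circ\Theta^{-1}$ sends $\mu_\K$ to $\mu_\WP$.
\end{theorem}

The genus-$1$ statement was anticipated in \cite{Budd}. For $g\geq2$ the theorem is a pointwise form of \eqref{eq:rel} at $L=0$. Its main ingredient is then an identity of Lam \cite{Lam}, who applied it to circle patterns with fixed angles. We let the angles vary and take the real part.

\medskip
\noindent\textbf{What remains open.} Theorem~\ref{thm:main} and Corollary~\ref{cor:rel} hold in every genus, but the bijective picture is incomplete. We have no bijection or pointwise identity when $g\geq1$ and some $L_i>0$. The case excluded in Theorem~\ref{thm:bij} is the one not covered by \cite{BMZ,Zon}.

\section{From short cycles to intersection numbers}\label{sec:cut}

\subsection{Irreducibility in terms of disc curves}

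For a set $S$ of faces let $|\partial S|$ be the total length of the edges separating $S$ from its complement. Comparing the contributions of each edge gives
\begin{equation}\label{eq:sub}
|\partial(S\setminus S')|+|\partial(S'\setminus S)|\leq|\partial S|+|\partial S'|,\qquad
|\partial(S\cap S')|+|\partial(S\cup S')|\leq|\partial S|+|\partial S'| .
\end{equation}

\begin{lemma}\label{lem:girth}
Let $\beta\leq\min_i\alpha_i$. A metric map lies in $\mathcal R^{(\beta)}_{g,n}(\alpha)$ if and only if all its disc curves have length at least $\beta$.
\end{lemma}

\begin{proof}
The shortest representative of a disc curve lifts to a closed non-backtracking path in the universal cover, and such a path contains a simple cycle. This proves the ``only if'' part.

Conversely, let $C$ be a simple cycle in the cover that is shorter than $\beta$. It is not the contour of a face, so it has at least two faces on each side. If $g=0$ it is a disc curve. If $g\geq1$, choose $C$ so that the finite set $S$ of faces it encloses is minimal under inclusion. Then every non-empty $S''\subsetneq S$ has $|\partial S''|\geq\beta$, because $\partial S''$ contains a simple cycle other than $C$ within the disc bounded by $C$.

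Suppose a non-trivial deck translate $S'$ of $S$ meets $S$. The deck group is torsion-free and acts freely on faces, so $S'\neq S$. Thus $S\setminus S'$ and $S'\setminus S$ are non-empty proper subsets of $S$ and $S'$. Now \eqref{eq:sub} gives $2\beta\leq2|\partial S|$, a contradiction. Hence the open disc bounded by $C$ embeds in the surface, and a curve running just inside $C$ is a disc curve shorter than $\beta$.
\end{proof}

\subsection{Cancellation of crossing curves}

We need one property of lengths. Suppose that $\gamma,\gamma'$ are simple closed curves in minimal position, and that $\eta,\eta'$ are simple closed curves assembled from arcs of $\gamma\cup\gamma'$, no arc being used twice. Then
\begin{equation}\label{eq:surgery}
\ell(\eta)+\ell(\eta')\leq\ell(\gamma)+\ell(\gamma').
\end{equation}
For hyperbolic surfaces this is clear, since geodesics are in minimal position and minimal position is unique up to isotopy. It passes to metric maps, because the length function of a metric map is a pointwise limit of rescaled hyperbolic length functions \cite[Theorem~C1]{ABC}.

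The proof of the next lemma removes curves one at a time, in the spirit of the dismantling arguments of \cite{HOP}.

\begin{lemma}\label{lem:ie}
Consider a metric map or a hyperbolic surface, with thresholds $(\beta_I)$ admissible for its boundary lengths. Let $\mathcal S$ be the finite set of disc curves with $\ell(\gamma)<\beta_{I(\gamma)}$. For $\mathcal S'\subset\mathcal S$ put $\chi(\mathcal S')=\sum_c(-1)^{|c|}$, summed over all sets $c\subset\mathcal S'$ of pairwise disjoint curves, including $c=\emptyset$. Then $\chi(\mathcal S)=1$ if $\mathcal S$ is empty, and $\chi(\mathcal S)=0$ otherwise.
\end{lemma}

\begin{proof}
Assume $\mathcal S\neq\emptyset$ and draw all curves as geodesics of an auxiliary hyperbolic metric. Choose $\gamma_0\in\mathcal S$ with the largest threshold $\beta_0=\beta_{I(\gamma_0)}$, and among those with $|I(\gamma_0)|$ smallest. Let $D_0$ be its disc. By admissibility and this choice,
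\begin{equation}\label{eq:minimal}
\ell(\eta)\geq\beta_0\quad\text{if $\eta$ bounds a disc whose holes form a non-empty proper subset of $I(\gamma_0)$.}
\end{equation}

Let $\gamma\in\mathcal S$, with disc $D$, cross $\gamma_0$. Then $\gamma\cap D_0$ is a family of disjoint chords of $D_0$. If there were two or more chords, two of them would cut off disjoint bigons from $D_0$. Each bigon contains a hole, by minimal position. Then \eqref{eq:surgery} and \eqref{eq:minimal} would give $2\beta_0\leq\ell(\gamma)+\ell(\gamma_0)<2\beta_0$.

So there is exactly one chord, and $D_0\setminus D$, $D_0\cap D$ and $D\setminus D_0$ are bigons, each containing a hole. Put $\gamma^-=\partial(D\setminus D_0)$. By \eqref{eq:minimal} the boundary of $D_0\setminus D$ is longer than $\gamma_0$, so \eqref{eq:surgery} gives
\[
\ell(\gamma^-)<\ell(\gamma)<\beta_{I(\gamma)} .
\]
The holes of $\gamma^-$ form a subset of $I(\gamma)$. By admissibility $\gamma^-$ is therefore not peripheral, and it belongs to $\mathcal S$. It crosses neither $\gamma$ nor $\gamma_0$.

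We now show by induction on $|\mathcal S'|$ that $\chi(\mathcal S')=0$ whenever $\mathcal S'\subset\mathcal S$ contains all curves of $\mathcal S$ that do not cross $\gamma_0$, including $\gamma_0$ itself. If no curve of $\mathcal S'$ crosses $\gamma_0$, adding or removing $\gamma_0$ is a sign-reversing involution.

Otherwise take $\gamma\in\mathcal S'$ crossing $\gamma_0$ with $|I(\gamma)|$ smallest, and let $\gamma'\in\mathcal S'\setminus\{\gamma\}$ be disjoint from $\gamma$. If $\gamma'$ lies outside $D$, it does not cross $\gamma^-$. If it lies inside $D$, it encloses fewer holes than $\gamma$. It then crosses neither $\gamma_0$ nor $\gamma$, and again does not cross $\gamma^-$. Hence adding or removing $\gamma^-$ is a sign-reversing involution on the sets $c$ containing $\gamma$. We get $\chi(\mathcal S')=\chi(\mathcal S'\setminus\{\gamma\})=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

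We treat both cases together, writing $\alpha_i$ and $\beta_I$ for the boundary lengths and thresholds. Put $\lambda=0$ for metric maps and $\lambda=2\pi^2$ for hyperbolic surfaces. By \cite{Kon} and \cite{Mir2} the unconstrained volume is
\[
W_{g,n}(\alpha)=\int_{\Mbar_{g,n}}\exp\Big(\lambda\kappa_1+\frac12\sum_i\alpha_i^2\psi_i\Big).
\]

Mapping class group orbits of sets $c$ of disjoint disc curves correspond to \emph{laminar} families $\mathcal F\subset\mathcal I$, that is, families whose members are pairwise nested or disjoint. Cutting along $c$ leaves one piece of genus $g$ and $|\mathcal F|$ pieces of genus $0$. Let $W_{\mathcal F}$ be the product of their unconstrained volumes, as a function of the lengths $\ell_I$ of the curves.

Mirzakhani's integration formula states that the integral over moduli space of $\sum_cF((\ell_I)_I)$, with $c$ running through one such orbit, equals $\int F\,W_{\mathcal F}\prod_I\ell_I\,\rmd\ell_I$. There is no symmetry factor, since we use orbifold volumes and the curves are distinguished by the sets $I$. For hyperbolic surfaces this is proved in \cite{Mir1}. For metric maps it is deduced in \cite{ABC} from the formula $\omega_\K=\sum\rmd\ell\wedge\rmd\tau$ (Theorems A1 and A2 there). By Lemma~\ref{lem:ie} the constrained volume is thus
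\begin{equation}\label{eq:treesum}
\sum_{\mathcal F\text{ laminar}}(-1)^{|\mathcal F|}\int_{0\leq\ell_I\leq\beta_I}W_{\mathcal F}\prod_{I\in\mathcal F}\ell_I\,\rmd\ell_I .
\end{equation}

On the other hand, in the cohomology of $\Mbar_{g,n}$,
\[
\exp\Big(-\frac12\sum_I\beta_I^2\delta_I\Big)=\prod_{I\in\mathcal I}\Big(1-\delta_I\int_0^{\beta_I}e^{-\ell_I^2\delta_I/2}\,\ell_I\,\rmd\ell_I\Big).
\]
Expand the product and use the following standard facts \cite{ACG}. The class $\prod_{I\in\mathcal F}\delta_I$ vanishes unless $\mathcal F$ is laminar. In that case it is the class of the embedded product of the moduli spaces of the pieces. On this product $\kappa_1$ restricts to the sum of the classes $\kappa_1$ of the factors, and $-\delta_I$ restricts to the sum of the two $\psi$-classes at the corresponding node.

Multiplying by $\exp(\lambda\kappa_1+\frac12\sum_i\alpha_i^2\psi_i)$ and integrating therefore reproduces \eqref{eq:treesum} term by term. This proves \eqref{eq:mainK} and \eqref{eq:mainWP}, and \eqref{eq:const} follows by Lemma~\ref{lem:girth}.\qed

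\medskip
As a check, for $(g,n)=(2,2)$ the only $\beta$-dependent term given by \eqref{eq:treesum} is $-V^{(0)}_{0,3}\int_0^\beta V^{(0)}_{2,1}(\ell)\,\ell\,\rmd\ell=-\beta^{10}/70778880$, in agreement with \cite[Table~1]{Budd}.

\subsection{Proofs of Corollaries~\ref{cor:rel} and~\ref{cor:law}}

Let $q$ forget the last marked point, and let $\delta_{i,n}$ be the divisor where it meets point $i$. Then \cite{ACG}
\[
q^*\kappa_1=\kappa_1-\psi_n,\qquad q^*\psi_i=\psi_i-\delta_{i,n},\qquad q^*\drt=\drt-\sum_{i<n}\delta_{i,n}.
\]
So the class $\kappa_1-\sum_i\psi_i+\drt$ is compatible with pull-back. It vanishes on $\Mbar_{0,3}$ and $\Mbar_{1,1}$, and equals $\kappa_1$ on $\Mbar_g$. Hence in every genus
\begin{equation}\label{eq:classes}
\sum_i\psi_i-\drt=\kappa_1-\bar\kappa_1 .
\end{equation}
Substituting in \eqref{eq:const} gives \eqref{eq:rel}.

For $g\geq2$ the first pull-back formula also gives $\kappa_1-\bar\kappa_1=\sum_j\hat\psi_j$, where $\hat\psi_j$ is the pull-back of $\psi_j$ from $\Mbar_{g,j}$. The classes $\psi_i$, $\hat\psi_j$ and $\bar\kappa_1$ are nef, so all their intersection numbers are non-negative. The difference in Corollary~\ref{cor:rel} is the integral of
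\[
\big(e^{2\pi^2\bar\kappa_1}-1\big)\exp\Big(2\pi^2\sum_j\hat\psi_j+\frac12\sum_iL_i^2\psi_i\Big).
\]
Keep only the monomial $\bar\kappa_1^{3g-3}\hat\psi_1\cdots\hat\psi_n$. Forgetting the points $n,\ldots,1$ in turn produces the factors $2g-3+j$, which gives the stated bound.

For Corollary~\ref{cor:law} it suffices to show, for arbitrary $t_I\geq2\pi$, that the event $\{\sigma_I\geq t_I\ \forall I\}$ for maps has the same volume as the event $\{\sigma_I^2\geq t_I^2-4\pi^2\ \forall I\}$ for surfaces. Both are empty if $t_I>\alpha_i$ for some $i\in I$. Otherwise they are the events of Theorem~\ref{thm:main} for the admissible thresholds $\beta_J=\max_{I\supset J}t_I$ and $b_J^2=\beta_J^2-4\pi^2$. By \eqref{eq:classes} the exponents in \eqref{eq:mainK} and \eqref{eq:mainWP} then differ by $2\pi^2\bar\kappa_1=0$.\qed

\section{From trees to metric maps}\label{sec:trees}

In this section $g=0$ and the holes are labeled $0,1,\ldots,m$, with $m\geq2$. Bijections between measure spaces are understood up to null sets.

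\subsection{Summary of tree bijections for hyperbolic surfaces}

Consider plane trees with white vertices labeled $1,\ldots,m$ and any number of red vertices of degree three. Given $A_i,B_i\geq0$, a \emph{decoration} of such a tree consists of the following.
\begin{itemize}
\item An angle $\varphi(\vec e)$ for each oriented edge. It is zero if $\vec e$ starts at a white vertex. The three angles at a red vertex are positive with sum $\pi$. The two angles of an edge have sum less than $\pi$.
\item Numbers $w_j,v_j>0$ for the corners $j$ of each white vertex $i$, with $\sum_jw_j=A_i$ and $\sum_jv_j=B_i$. If $A_i=0$ we instead require $i$ to be a leaf, with $w_j=0$ and $v_j=B_i$.
\end{itemize}
Decorated trees form a finite union of polytopes of dimension $2m-4$. We use the coordinates obtained by dropping one variable from each prescribed sum, and give the polytopes $2^{m-2}$ times Lebesgue measure.

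For $L_0\leq L_1$ we define two such spaces. Put $c_1=\alpha_0$ and $c_i=2\pi$ for $i\geq2$, and let
\begin{align*}
\mathcal T^\WP(L_0;L_1,\ldots,L_m):&\quad (A_1,B_1)=\tfrac12(L_1-L_0,\,L_1+L_0),\quad A_i=B_i=\tfrac12L_i\ \ (i\geq2),\\
\mathcal T^\K(\alpha_0;\alpha_1,\ldots,\alpha_m):&\quad (A_i,B_i)=\tfrac12(\alpha_i-c_i,\,\alpha_i+c_i)\ \ (i\geq1).
\end{align*}
The products $A_iB_i$ are the same in both lines, and $A_i$ vanishes in one exactly when it does in the other. At each white vertex the two simplices have equal dimension. Rescaling them is therefore a measure-preserving bijection
\begin{equation}\label{eq:rescale}
\mathcal T^\WP(L_0;L_1,\ldots,L_m)\longrightarrow\mathcal T^\K(\alpha_0;\alpha_1,\ldots,\alpha_m).
\end{equation}

We use the following two results, both obtained by a spine construction.
\begin{itemize}
\item[(a)] \cite[Theorem~1]{BMZ} If $L_0=0$, there is a measure-preserving bijection from $\M^\WP_{0,m+1}(L)$ to $\mathcal T^\WP(0;L_1,\ldots,L_m)$.
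\item[(b)] \cite[Theorem~3]{Zon} If all $L_i>0$ and $L_0<L_1$, there is a measure-preserving bijection from $\M^\WP_{0,m+1}(L)$ to the disjoint union of $\mathcal T^\WP(L_0;L_1,\ldots,L_m)$ and a space of quadruples $(\ell,\tau,\mathfrak t,\mathfrak t')$. Here $0\leq\tau<\ell<L_0$ and
\[
\mathfrak t\in\mathcal T^\WP(\ell;L_0,(L_i)_{i\in J}),\qquad \mathfrak t'\in\mathcal T^\WP(\ell;L_1,(L_i)_{i\in J'})
\]
for a partition of $\{2,\ldots,m\}$ into non-empty sets $J,J'$. The measure on quadruples is $\rmd\ell\,\rmd\tau$ times the product of the two tree measures.
\end{itemize}

\subsection{Closure of a decorated tree}

Take a tree in $\mathcal T^\K(\alpha_0;\alpha_1,\ldots,\alpha_m)$ and give each edge length $\pi$ minus the sum of its two angles. With $r$ red vertices, the total length is $\pi(m+r-1)-\pi r=\pi(m-1)$. Blow up white vertex $i$ into a face of circumference $A_i+B_i=\alpha_i$. In counterclockwise order, corner $j$ becomes a \emph{down arc} of length $w_j$ followed by an \emph{up arc} of length $v_j$.

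Walk counterclockwise around the outside of this figure at unit speed, for all $t\in\mathbb R$. Let the height $h(t)$ increase at unit rate on up arcs, and decrease at unit rate on down arcs and along tree edges. One turn raises $h$ by $\sum_ic_i-2\pi(m-1)=\alpha_0$.

The \emph{closure} is obtained by gluing the outer boundary at times $t<t'$ whenever $h(t)=h(t')=\min_{[t,t']}h$. Every descending stretch is glued in this way to earlier up arcs. Portions of up arcs of total length $\alpha_0$ remain, and they bound a new face $0$.

We examine the classes of glued times. A peak of $h$ occurs where an up arc ends at the attachment point of a tree edge, and it is alone in its class. Any other class consists, in this order, of a time inside an up arc, any number of valleys of $h$, and a time inside a descending stretch. The last is absent for points on face $0$.

The gluing is non-crossing. It could therefore pinch the sphere only through a closed chain alternating between glued times and different visits to one point of the tree. If all $w_j>0$, valleys are not on the tree, so each class contains at most one visit to the tree and there is no such chain. If $w_j=0$, the attachment point is visited at a valley and at a peak. Since the peak is alone in its class, this creates no chain either. So the closure is a planar map with faces of circumferences $\alpha_0,\ldots,\alpha_m$.

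Count the contour of face $0$ as a down arc. Tree edges now have up arcs on both sides. All other segments, which we call \emph{seams}, have an up arc on one side and a down arc on the other.

Let $\xi$ be a unit tangent vector to the graph and $\bar\xi$ its reverse. Put $s(\xi)=1$ or $-1$ according to whether the arc on its left is up or down. If $\xi$ points along the tree edge $\vec e$, let $\varphi(\xi)$ be $\varphi(\vec e)$ plus the distance from the start of $\vec e$. On a seam let $\varphi(\xi)=\pi$ if $\xi$ points downwards, meaning $s(\xi)=-1$, and $\varphi(\xi)=0$ otherwise. Then $0\leq\varphi\leq\pi$, and:
\begin{itemize}
\item[(i)] along a segment, $\varphi(\xi)+\varphi(\bar\xi)=\pi$, and $\varphi(\xi)$ has derivative $\frac12(s(\xi)+s(\bar\xi))$ in the direction $\xi$;
\item[(ii)] at each point, the values of $\varphi$ on the outgoing directions add up to $\pi$;
\item[(iii)] the integral of $s$ around face $i\geq1$ is $c_i$.
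\end{itemize}
Only (ii) needs comment, and it follows from the description of the classes. At a point off the tree exactly one seam leaves downwards. At an interior point of the tree the tree directions contribute $\pi$ and all seams leave upwards. At an attachment point the tree edge contributes $0$ and exactly one seam leaves downwards. When $w_j=0$, the tree edge, with $\varphi=0$, simply takes the place of an upward seam at the valley.

In each case there are at least two directions. After erasing bivalent vertices the closure is thus a metric map. By (i) and (ii), $\varphi$ is continuous along its edges.

\begin{proposition}\label{prop:closure}
\begin{itemize}
\item[\rm(1)] Every simple cycle of the closure has length at least $2\pi$, and at least $\alpha_0$ if it separates face $0$ from face $1$.
\item[\rm(2)] The closure is injective.
\item[\rm(3)] The closure is piecewise affine and does not decrease measure.
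\end{itemize}
\end{proposition}

\begin{proof}
(1) Let $C$ be a simple cycle and $S$ the set of faces on the side away from face $0$. Let $E$ and $V$ count the edges and vertices strictly on that side, so that $E-V=|S|-1$. By (i), the integral of $s$ over both sides of such an edge is twice the difference between $\pi$ and the sum of the values of $\varphi$ at its two ends, pointing into the edge. Summing and using (ii), (iii) and $\varphi\geq0$, we get
\[
\sum_{i\in S}c_i\leq\operatorname{length}(C)+2\pi(E-V)=\operatorname{length}(C)+2\pi(|S|-1).
\]
This is the claim.

(2) Suppose two decorated trees have the same closure, with functions $(s,\varphi)$ and $(s',\varphi')$. By (iii), $s-s'$ has a single-valued primitive $G$ along the contour of each face, traversed with the face on the left. Write $G(\xi)$ for its value on the left of $\xi$.

By (i), the quantity $G(\xi)-G(\bar\xi)-2(\varphi-\varphi')(\xi)$ is constant along each edge and odd under reversal. By (ii), its sum around each vertex is zero. As the sphere is simply connected, the additive constants in $G$ can be chosen so that
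\begin{equation}\label{eq:jump}
G(\xi)-G(\bar\xi)=2(\varphi-\varphi')(\xi)
\end{equation}
everywhere, and so that $G=0$ on face $0$. The two structures agree on the contour of face $0$, so $G=0$ on both sides of it.

Two moves, defined using the first structure, do not increase $G$. One is to walk backwards along an up arc, because $s-s'=1-s'\geq0$ there. The other is to cross from the left of $\xi$ to its right when $\varphi(\xi)=\pi$, by \eqref{eq:jump}.

From a point on a down arc, the second move leads to an up arc. From a point on an up arc, walk back to its valley, and there cross the seam of the preceding down arc. If $w_j=0$, cross instead the end of the arriving tree edge, where also $\varphi=\pi$. This leads to an earlier up arc at the same height. Repeating, we follow the running minimum of $h$ backwards in time. Since $h(t)\to\pm\infty$ as $t\to\pm\infty$, we reach the contour of face $0$ after finitely many moves.

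Hence $G\geq0$, and by symmetry $G\leq0$. So $s=s'$ and $\varphi=\varphi'$. These functions determine the decorated tree. Its edges are the segments with up arcs on both sides. At any point, the outgoing tree directions with $\varphi>0$ are joined to each other, and an edge along which $\varphi$ reaches $\pi$ ends there, attached to the face on its left. The angles are values of $\varphi$, and $w_j,v_j$ are read off from $s$.

(3) For $m=2$ both spaces are single points of mass one, so let $m\geq3$. Finitely many hyperplanes, comparing the heights of the breakpoints of the walk, cut each polytope into chambers on which the underlying map is constant. On a chamber the edge lengths are sums of differences of heights. They are therefore affine in the coordinates, with integer linear part.

By (2) this linear part is injective. So the map is cubic, since the other cells have smaller dimension. The linear part embeds $\mathbb Z^{2m-4}$ in the lattice $\Lambda$ of integer variations of edge lengths that preserve all circumferences, so its determinant relative to $\Lambda$ is at least $1$ in absolute value.

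The dual graph of a cubic map is connected and not bipartite. Hence integer edge vectors produce exactly the integer circumference vectors with even sum, a sublattice of index two. By \eqref{eq:leb}, $\mu_\K$ is then $2^{m-2}$ times the Lebesgue measure normalized by $\Lambda$. This is the same factor as on the trees.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bij}}

After relabeling we are in case (a) or (b), with $m=n-1$. To a surface encoded by a single tree we associate the closure of its rescaling \eqref{eq:rescale}. By Proposition~\ref{prop:closure} this lies in $\mathcal R^{(2\pi)}_{0,n}(\alpha)$.

For a quadruple $(\ell,\tau,\mathfrak t,\mathfrak t')$ put
\[
\hat\ell=\sqrt{\ell^2+4\pi^2},\qquad\hat\tau=\tau\hat\ell/\ell,\qquad\text{so that}\quad \rmd\hat\ell\,\rmd\hat\tau=\rmd\ell\,\rmd\tau .
\]
Rescale and close both trees. Each closure has a new face of circumference $\hat\ell$, whose contour is a simple cycle by Proposition~\ref{prop:closure}(1). Choose base points on these contours by any measurable rule, and glue the two maps along them with twist $\hat\tau$. Since $\omega_\K=\sum\rmd\ell\wedge\rmd\tau$ \cite[Theorem~A2]{ABC}, the gluing locally sends $\rmd\hat\ell\,\rmd\hat\tau\,\mu_\K\otimes\mu_\K$ to $\mu_\K$.

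Let $U\ni0$ and $U'\ni1$ be the sets of faces coming from the two halves. By Proposition~\ref{prop:closure}(1), a non-empty subset of $U$ has boundary length at least $2\pi$, and at least $\hat\ell$ if it contains $0$. The same holds for $U'$ and face $1$.

Let $S$ be a non-empty set of faces with $1\notin S$. The complement of $S\cup U$ is a subset of $U'$ containing $1$, so $|\partial(S\cup U)|\geq\hat\ell=|\partial U|$. By \eqref{eq:sub} it follows that $|\partial S|\geq|\partial(S\cap U)|$. Thus $|\partial S|\geq\hat\ell$ if $0\in S$, and $|\partial S|\geq2\pi$ if $S$ meets $U$. If $S$ does not meet $U$, then $S\subset U'$ and again $|\partial S|\geq2\pi$.

So the glued map lies in $\mathcal R^{(2\pi)}_{0,n}(\alpha)$, and the gluing cycle is a shortest cycle separating face $0$ from face $1$. Its length is $\hat\ell<\alpha_0$, so the map is not the closure of a single tree.

Almost everywhere this shortest cycle is unique. Indeed, suppose that distinct simple cycles $C,C'$ have equal length on an open subset of a cubic cell. Then the difference of their lengths is a linear combination $\sum_iy_i\alpha_i$ of the circumferences, as a function of all edge lengths. Compare coefficients on the three edges at a vertex. This shows that at every corner of face $i$,
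\[
y_i=\mathbf 1_{\{C\text{ passes through the corner}\}}-\mathbf 1_{\{C'\text{ passes through the corner}\}} .
\]
So $y_i=1$ forces $C$ to be the contour of face $i$, and $y_i=-1$ does the same for $C'$. It follows that both are face contours, which the gluing cycle is not.

Cutting along the unique shortest cycle recovers $\hat\ell$, $\hat\tau$ and the two closures, and hence the quadruple. We have therefore constructed a map $\M^\WP_{0,n}(L)\to\mathcal R^{(2\pi)}_{0,n}(\alpha)$ that is injective outside a null set and does not decrease measure. By Corollary~\ref{cor:rel} the two spaces have the same finite volume. So the map preserves measure and its image has full measure.\qed

\section{Ideal polyhedra and symplectic forms}\label{sec:poly}

\subsection{Complex shear coordinates}

We work on the open set of marked configurations $Y$ with a given Delaunay triangulation. For a lifted edge $e$, use a M\"obius transformation to send its endpoints to $0$ and $\infty$, and the third vertex of the triangle on its left to $-1$. The third vertex of the other triangle is then $e^{z_e}$, where $z_e=x_e\pm\mathrm i\theta_e$ with the same sign for all edges. Here the $x_e$ are the shear coordinates of $\Phi(Y)$ and the $\theta_e$ are the edge lengths of $\Theta(Y)$.

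Around each vertex of the triangulation the $x_e$ sum to $0$ and the $\theta_e$ sum to $2\pi$. From \eqref{eq:Q} we have
\begin{equation}\label{eq:real}
\operatorname{Re}Q(z)=Q(x)-Q(\theta).
\end{equation}

The first formula below is classical. For $g\geq2$ the second is a case of the main theorem of \cite{Lam}. We include a common proof, which fixes the constants and covers the torus.

\begin{lemma}\label{lem:goldman}
For one of the two choices of direction in \eqref{eq:Q}, we have $Q(x)=\Phi^*\omega_\WP$, and $Q(z)=p^*\omega_\WP$ if $g\geq2$. If $g=1$ then $Q(z)=0$.
\end{lemma}

\begin{proof}
Identify $\mathfrak{sl}_2(\mathbb C)$ with the M\"obius vector fields, and normalize its invariant form by $\langle\zeta\partial_\zeta,\zeta\partial_\zeta\rangle=1$. Represent two first-order deformations of the holonomy by closed one-forms $u,u'$ with values in the flat adjoint bundle, compactly supported if there are cusps. Up to a universal sign, $\omega_\WP$ is the pairing $\int\langle u\wedge u'\rangle$ \cite{Gol}. The constant is the same with and without cusps, because on two twists the pairing is the sum of cosines in Wolpert's formula for $\omega_\WP$ \cite{Wol}.

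Consider a deformation of $Y$. For each lifted triangle, take the M\"obius field that agrees with the velocities of its three vertices. These fields fail to be equivariant exactly by the derivative of the holonomy. That derivative is therefore represented by their jumps across the edges. In the normalization above, the jump across $e$ is $\dot z_e\,\zeta\partial_\zeta$. Spread each jump over a thin strip along its edge to obtain a closed form $u$ on the punctured surface. If $u'$ is built with the same profiles from a second deformation $\dot z'$, then $\langle u\wedge u'\rangle=0$ pointwise.

Place a puncture at $\infty$. The jumps around it are affine fields with linear coefficients $\dot z_1,\dot z_2,\ldots$. On affine fields the invariant form is the product of the linear coefficients. The jumps add up to zero, so near the puncture $u=\rmd f$ with $f$ taking values in the affine fields.

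Subtract from $u$ the differential of $f$ times a cut-off function supported near the puncture. The result vanishes near the puncture and extends to the closed surface. Do the same for $u'$. By Stokes' theorem the puncture contributes to the pairing, up to a universal sign,
\[
\oint\langle f,\rmd f'\rangle=\sum_k\Big(\sum_{j<k}\dot z_j+\frac12\dot z_k\Big)\dot z'_k
=\frac12\sum_{j<k}\big(\dot z_j\dot z'_k-\dot z_k\dot z'_j\big),
\]
where we used $\sum_j\dot z_j=\sum_j\dot z'_j=0$. So $Q(z)$ is the pairing of the derivatives of the holonomy of the closed surface. For $g\geq2$ this is $p^*\omega_\WP$. For $g=1$ the holonomy consists of translations, so its derivative is represented by forms with values in the constant fields. These are isotropic, and $Q(z)=0$.

The same computation applies to $\Phi(Y)$, with $x$ in place of $z$. The only change is that the holonomy around a puncture is a non-trivial translation. Its invariants in the dual of the affine fields are spanned by the linear coefficient, so the only obstruction to finding $f$ is $\sum_j\dot x_j$, which vanishes.
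\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}

The identity of forms follows from \eqref{eq:real} and Lemma~\ref{lem:goldman}.

Now let $g=1$. The maps $\Theta$ and $\Phi$ are smooth and injective on the open set where the Delaunay decomposition is a triangulation. By the change of variables formula, $\mu_\K(\Theta(B))=\mu_\WP(\Phi(B))$ for each Borel subset $B$ of this set.

The remaining configurations form a null set. Otherwise, by analyticity of the angles, some non-triangular decomposition would persist on an open set, and $\Theta$ would inject this set continuously into a cell of smaller dimension. After subdividing the Delaunay cells into triangles, $\Theta$ and $\Phi$ are given by countably many smooth maps, so the images of this null set are null as well.\qed

\begin{thebibliography}{99}\small
\bibitem{ABC} J.~E.~Andersen, G.~Borot, S.~Charbonnier, A.~Giacchetto, D.~Lewa\'nski, C.~Wheeler, \emph{On the Kontsevich geometry of the combinatorial Teichm\"uller space}, arXiv:2010.11806.
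\bibitem{ABO} J.~E.~Andersen, G.~Borot, N.~Orantin, \emph{Geometric recursion}, arXiv:1711.04729.
\bibitem{ACG} E.~Arbarello, M.~Cornalba, P.~Griffiths, \emph{Geometry of Algebraic Curves II}, Springer, 2011.
\bibitem{BF} O.~Bernardi, \'E.~Fusy, \emph{Unified bijections for maps with prescribed degrees and girth}, J. Combin. Theory Ser. A 119 (2012).
\bibitem{BS} A.~Bobenko, B.~Springborn, \emph{Variational principles for circle patterns and Koebe's theorem}, Trans. Amer. Math. Soc. 356 (2004).
\bibitem{BGM} J.~Bouttier, E.~Guitter, H.~Manet, \emph{Enumeration of planar bipartite tight irreducible maps}, arXiv:2410.08802.
\bibitem{Budd} T.~Budd, \emph{Irreducible metric maps and Weil--Petersson volumes}, Comm. Math. Phys. 394 (2022), 887--917; arXiv:2012.11318.
\bibitem{BuddPoly} T.~Budd, \emph{On polynomials counting essentially irreducible maps}, Electron. J. Combin. 29 (2022), P2.45.
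\bibitem{BMZ} T.~Budd, T.~Meeusen, B.~Zonneveld, \emph{A tree bijection for the moduli space of genus-0 hyperbolic surfaces with boundaries}, arXiv:2512.09722.
\bibitem{CDE} S.~Charbonnier, F.~David, B.~Eynard, \emph{Local properties of the random Delaunay triangulation model and topological 2D gravity}, Ann. Inst. Henri Poincar\'e D 6 (2019).
\bibitem{Fil} F.~Fillastre, \emph{Polyhedral hyperbolic metrics on surfaces}, Geom. Dedicata 134 (2008).
\bibitem{FV} A.~H.~F{\i}rat, N.~Valdes-Meller, \emph{Topological recursion for hyperbolic string field theory}, arXiv:2409.02982.
\bibitem{Gol} W.~Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. 54 (1984).
\bibitem{HOP} S.~Hensel, D.~Osajda, P.~Przytycki, \emph{Realisation and dismantlability}, Geom. Topol. 18 (2014).
\bibitem{Kon} M.~Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. 147 (1992).
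\bibitem{Lam} W.~Y.~Lam, \emph{Pullback of symplectic forms to the space of circle patterns}, arXiv:2404.17458.
\bibitem{LW} M.~Lipnowski, A.~Wright, \emph{Towards optimal spectral gaps in large genus}, Ann. Probab. 52 (2024).
\bibitem{Mir1} M.~Mirzakhani, \emph{Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces}, Invent. Math. 167 (2007).
\bibitem{Mir2} M.~Mirzakhani, \emph{Weil--Petersson volumes and intersection theory on the moduli space of curves}, J. Amer. Math. Soc. 20 (2007).
\bibitem{Rivin1} I.~Rivin, \emph{Intrinsic geometry of convex ideal polyhedra in hyperbolic 3-space}, in: Analysis, Algebra, and Computers in Mathematical Research, Dekker, 1994.
\bibitem{Rivin2} I.~Rivin, \emph{A characterization of ideal polyhedra in hyperbolic 3-space}, Ann. of Math. 143 (1996).
\bibitem{Sch} J.-M.~Schlenker, \emph{Hyperbolic manifolds with polyhedral boundary}, arXiv:math/0111136.
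\bibitem{Wol} S.~Wolpert, \emph{On the symplectic geometry of deformations of a hyperbolic surface}, Ann. of Math. 117 (1983).
\bibitem{Zon} B.~Zonneveld, \emph{A tree bijection for cusp-less planar hyperbolic surfaces}, arXiv:2512.10673.
\end{thebibliography}

\end{document}
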